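\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Complemented sublattices of Garling sequence spaces]{Complemented Orlicz sublattices of Garling sequence spaces and applications to closed ideals of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Garling sequence space $g(\ww,p)$ is known to contain an almost isometric, almost contractively complemented lattice copy of $(\oplus_n\ell_\infty^n)_p$. We prove the same for $(\oplus_n\ell_q^n)_p$ in the whole range $p\le q\le\infty$, and for much more general sums of Musielak--Orlicz spaces. We determine exactly which spaces $(\oplus_n\ell_M^n)_p$, with $M$ an Orlicz function, are isomorphic to complemented subspaces of $g(\ww,p)$, and which finite-dimensional lattices are almost isometric to its sublattices. As an application, the algebra of operators on every Garling sequence space has $2^{\mathfrak c}$ closed ideals.
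\end{abstract}

\maketitle

\section{Introduction and background}\label{Introduction}

\noindent Let $\WW$ be the set of non-increasing null sequences $\ww=(w_j)_{j=1}^\infty$ of positive numbers with $w_1=1$ and $\sum_j w_j=\infty$, and let $\OO$ be the set of increasing maps from $\NN$ into itself. For $1\le p<\infty$ and $\ww\in\WW$, the \textit{Garling sequence space} $g(\ww,p)$ is formed by the scalar sequences $f$ for which
\[
\Vert f\Vert_g=\sup_{\phi\in\OO}\left(\sum_{j=1}^\infty|f(\phi(j))|^p w_j\right)^{1/p}
\]
is finite. These spaces go back to an example of Garling \cite{Garling}. The following facts, due to Albiac, Ansorena, Dilworth, Kutzarova and Wallis, are the background to our work.

\begin{theorem}[see \cite{AAW,AADK1,AADK2}]\label{Known}
Let $1\le p<\infty$ and $\ww\in\WW$.
\begin{itemize}
\item[(a)] The unit vectors are a $1$-subsymmetric basis of $g(\ww,p)$, and the lattice $g(\ww,p)$ is $p$-convex with constant one.
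\item[(b)] Every infinite-dimensional closed subspace of $g(\ww,p)$ contains a copy of $\ell_p$, and every symmetric basic sequence is equivalent to the unit vector basis of $\ell_p$.
\item[(c)] For every $\varepsilon>0$, the space $(\oplus_{n=1}^\infty\ell_\infty^n)_p$ is $(1+\varepsilon)$-lattice isomorphic to a $(1+\varepsilon)$-complemented sublattice of $g(\ww,p)$.
\end{itemize}
\end{theorem}

Part (c) is the main result of \cite{AADK1}; an isomorphic version for a restricted class of weights had been obtained by Wallis \cite{Wallis}. It implies that every Banach space is finitely representable in $g(\ww,p)$, but it says much less about sublattices and complemented subspaces. For instance, if $p<q<\infty$ and $q\neq2$, then $(\oplus_n\ell_q^n)_p$ is not isomorphic to a complemented subspace of $(\oplus_n\ell_\infty^n)_p$ (see Proposition~\ref{Incomparable}).

We shall show that $\ell_\infty^n$ can be replaced in (c) by any member of a large class. An \textit{Orlicz function} is a convex function $M\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The \textit{Musielak--Orlicz space} defined by Orlicz functions $M_1,\dots,M_n$ is the $n$-dimensional lattice with unit ball $\{a\colon\sum_iM_i(|a_i|)\le1\}$. When all the functions equal $M$ it is denoted by $\ell_M^n$. Let $\MM_p$ be the smallest class of finite-dimensional lattices such that
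\begin{itemize}
\item $\MM_p$ contains the spaces $\ell_\infty^n$ and the Musielak--Orlicz spaces for which every function $t\mapsto M_i(t^{1/p})$ is convex, and
\item if $E,F_1,\dots,F_n\in\MM_p$ and $\dim E=n$, then $(\oplus_{i=1}^nF_i)_E\in\MM_p$.
\end{itemize}
Thus $\MM_p$ contains the mixed-norm spaces $\ell_{q_1}^{n_1}(\ell_{q_2}^{n_2}(\cdots\ell_{q_k}^{n_k}))$ of any depth with exponents in $[p,\infty]$.

\begin{theorem}\label{Main}
Let $1\le p<\infty$ and $\ww\in\WW$. Let $(E_n)_{n=1}^\infty$ be finite-dimensional lattices, and put $Z=(\oplus_{n=1}^\infty E_n)_p$.
\begin{itemize}
\item[(a)] Suppose that $E_n\in\MM_p$ for all $n$. Then, for every $\varepsilon>0$, $Z$ is $(1+\varepsilon)$-lattice isomorphic to a sublattice of $g(\ww,p)$ which is the range of a positive projection of norm at most $1+\varepsilon$.
\item[(b)] $Z$ is $(1+\varepsilon)$-lattice isomorphic to a sublattice of $g(\ww,p)$ for every $\varepsilon>0$ if and only if each $E_n$ is $p$-convex with constant one.
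\end{itemize}
\end{theorem}

Part (b) identifies the lattices that are lattice finitely representable in $g(\ww,p)$. For Orlicz spaces, part (a) is sharp even if we allow arbitrary isomorphisms and projections, apart from one Hilbertian exception.

\begin{theorem}\label{Orlicz}
Let $1\le p<\infty$, $\ww\in\WW$, and let $M$ be an Orlicz function. The following are equivalent.
\begin{itemize}
\item[(i)] $(\oplus_{n=1}^\infty\ell_M^n)_p$ is isomorphic to a complemented subspace of $g(\ww,p)$.
\item[(ii)] The identity maps of the spaces $\ell_M^n$ factor uniformly through $g(\ww,p)$.
\item[(iii)] Either $M(t)\approx t^2$ for $0<t\le1$, or
\begin{equation}\label{eq:pconvex}
\sup_{0<s\le t\le1}\frac{t^pM(s)}{s^pM(t)}<\infty.
\end{equation}
\end{itemize}
In particular, for $1\le q\le\infty$, the space $(\oplus_{n=1}^\infty\ell_q^n)_p$ is isomorphic to a complemented subspace of $g(\ww,p)$ if and only if $q\ge p$ or $q=2$.
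\end{theorem}

One natural question is left open: we do not know whether the projection in Theorem~\ref{Main}(a) exists for every sequence of lattices as in Theorem~\ref{Main}(b).

Theorem~\ref{Main} is proved in Section~\ref{Sublattices}, in two steps. The first shows that $g(\ww,1)$ contains complemented copies of the spaces normed by the increasing subsequences of a permutation. It uses constant blocks of very different lengths, as in \cite{AADK1}, but places them in an arbitrary order; compare the positionings of \cite{AADK2}. Spaces of this kind were recently studied by Borodulin-Nadzieja, Farkas and Pelczar-Barwacz \cite{BFP}, who proved that every reflexive Musielak--Orlicz space embeds isomorphically in one of them, the Sierpi\'nski space. Our second step produces finite-dimensional copies that are almost isometric and come with almost contractive positive projections. The variational formula for increasing subsequences of random points \cite{DZ} suggests how to find $\ell_2^n$, but random points lose a constant factor. We use instead explicit planar sets which are asymptotically extremal for the Erd\H{o}s--Szekeres theorem in several directions at once.

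In Section~\ref{Applications} we prove Theorem~\ref{Orlicz} and count the closed ideals of operators on $g(\ww,p)$.

Our terminology follows \cite{LT}. The scalar field $\FF$ may be real or complex. A \textit{sequence lattice} on a countable set $I$ is a Banach space $X\subseteq\FF^I$ whose unit vectors $(\ee_i)_{i\in I}$ are a $1$-unconditional basis. All lattices below are of this type, and $X^*$ is identified with a subspace of $\FF^I$ by means of $\langle f,h\rangle=\sum_if(i)h(i)$. The $p$-convexification $X^{(p)}$ has norm $\Vert\,|f|^p\Vert_X^{1/p}$. The sum $(\oplus_{i\in I}F_i)_X$ has norm $\Vert(\Vert f_i\Vert_{F_i})_{i\in I}\Vert_X$, and the subscript $p$ stands for $X=\ell_p$. Convexification commutes with such sums, so that
\begin{equation}\label{eq:convexify}
g(\ww,p)=g(\ww,1)^{(p)}\quad\text{and}\quad\MM_p=\{E^{(p)}\colon E\in\MM_1\}.
\end{equation}
We write $\one_A$ for the indicator function of $A$ and $s'$ for the conjugate exponent of $s$. The symbol $\approx$ between functions means that their quotient is bounded above and away from zero.

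\section{Complemented sublattices of Garling sequence spaces}\label{Sublattices}

\noindent Let $E$ and $X$ be sequence lattices on $I$ and $J$. We write $E\prec_CX$ if there are pairwise disjoint finite sets $J_i\subseteq J$ and non-negative vectors $x_i,y_i$ supported in $J_i$, with $\langle x_i,y_i\rangle=1$ for $i\in I$, such that the operators
\[
S\colon E\to X,\quad Sa=\sum_{i\in I}a_ix_i,\qquad
Q\colon X\to E,\quad Qf=(\langle f,y_i\rangle)_{i\in I},
\]
satisfy $\Vert S\Vert\,\Vert Q\Vert\le C$. Then $QS$ is the identity of $E$. Hence $S$ is a $C$-lattice isomorphism onto a sublattice, and $SQ$ is a positive projection onto it of norm at most $C$.

We order $\RR^2$ by declaring $z<z'$ if $z_1<z_1'$ and $z_2<z_2'$. A \textit{chain} is a set of pairwise comparable points, and an \textit{antichain} is a set of pairwise incomparable points. For a function $f$ on a finite set $P\subseteq\RR^2$ put
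\[
\Vert f\Vert_\ch=\max_{K\text{ chain}}\sum_{z\in K}|f(z)|,\qquad
\Vert f\Vert_\an=\max_{A\text{ antichain}}\sum_{z\in A}|f(z)|,
\]
and let $X_P=(\FF^P,\Vert\cdot\Vert_\ch)$. Similarly, for a permutation $\pi$ of $\NN$, let $X_\pi$ be the completion of $c_{00}$ under
\[
\Vert a\Vert_\pi=\sup\left\{\sum_{i\in K}|a_i|\colon\pi\text{ is increasing on }K\right\}.
\]
Theorem~\ref{Main} will be deduced from the following result.

\begin{theorem}\label{TwoSteps}
Let $\varepsilon>0$.
\begin{itemize}
\item[(a)] $X_\pi\prec_{1+\varepsilon}g(\ww,1)$ for every $\ww\in\WW$ and every permutation $\pi$ of $\NN$.
\item[(b)] For every $E\in\MM_1$ there is a finite set $P\subseteq\RR^2$ with $E\prec_{1+\varepsilon}X_P$.
\end{itemize}
\end{theorem}

We begin with some permanence properties of the relation $\prec$.

\begin{lemma}\label{Permanence}
Let $E$, $X$, $Y$, $F_i$ and $X_i$ be sequence lattices.
\begin{itemize}
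\item[(a)] If $E\prec_CX$ and $X\prec_DY$, then $E\prec_{CD}Y$.
\item[(b)] If $E\prec_CX$ and $1\le p<\infty$, then $E^{(p)}\prec_CX^{(p)}$.
\item[(c)] If $F_i\prec_CX_i$ for all $i$, then $(\oplus_iF_i)_E\prec_C(\oplus_iX_i)_E$.
\item[(d)] Suppose that $E\prec_CX$ and that the sets $J_i$ cover $J$. Put $i(j)=i$ for $j\in J_i$. Then $(\oplus_{i\in I}F_i)_E\prec_C(\oplus_{j\in J}F_{i(j)})_X$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compose the operators. For (b), let $p>1$ and use the vectors $x_i^{1/p}$ and $x_i^{1/p'}y_i$. The new operators satisfy $|\tilde Sa|^p=S(|a|^p)$ and, by H\"older's inequality, $|\tilde Qf|^p\le Q(|f|^p)$. For (c), rescale so that $\Vert S_i\Vert=1$ and $\Vert Q_i\Vert\le C$, and take direct sums. For (d), use the maps
\[
(f_i)_{i\in I}\mapsto(x_{i(j)}(j)f_{i(j)})_{j\in J},\qquad
(h_j)_{j\in J}\mapsto\Big(\sum_{j\in J_i}y_i(j)h_j\Big)_{i\in I}.
\]
The first has norm at most $\Vert S\Vert$, and by the triangle inequality the second has norm at most $\Vert Q\Vert$.
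\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwoSteps}(a)]
Put $W(k)=\sum_{j=1}^kw_j$, with $W(0)=0$. Fix $0<\delta<1$ and let $\delta_l=2^{-l}\delta$. We choose positive integers $N_l$ and $k_l$ recursively. Write $\sigma_l=\sum_{r<l}k_r$. Since $w_j\to0$ and $W(k)\to\infty$, we can choose first $N_l$ and then $k_l$ so that
\begin{equation}\label{eq:lengths}
k_rw_{N_l}\le\delta_r\ \text{ for all }r<l,\qquad
\delta_lW(k_l)\ge W(N_l)+W(\sigma_l).
\end{equation}
Partition $\NN$ into consecutive intervals $J_i=\{m_i+1,\dots,m_i+k_{\pi(i)}\}$, $i\in\NN$. With $l=\pi(i)$, set
\[
x_i=\frac{\one_{J_i}}{W(k_l)},\qquad
y_i=\frac{W(k_l)}{W(\sigma_l+k_l)-W(\sigma_l)}\sum_{j=1}^{k_l}w_{\sigma_l+j}\,\ee_{m_i+j}.
\]
Then $\langle x_i,y_i\rangle=1$, and by \eqref{eq:lengths} the fraction in $y_i$ is at most $(1-\delta)^{-1}$.

Let $K$ be a finite set on which $\pi$ is increasing, and list $\bigcup_{i\in K}J_i$ in increasing order. The element $m_i+j$ of $J_i$ occupies a position not larger than $\sigma_{\pi(i)}+j$. As $\ww$ is non-increasing,
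\[
\sum_{i\in K}|\langle f,y_i\rangle|\le(1-\delta)^{-1}\Vert f\Vert_g,\quad f\in c_{00}.
\]
Thus $\Vert Q\Vert\le(1-\delta)^{-1}$.

Now let $a\in c_{00}$ and $\phi\in\OO$. Put $n_i=|\phi(\NN)\cap J_i|$ and $b_i=\sum_{r<i}n_r$. Then
\[
\sum_{j=1}^\infty|(Sa)(\phi(j))|w_j=\sum_{i=1}^\infty|a_i|\gamma_i,
\]
where
\[
\gamma_i=\frac{W(b_i+n_i)-W(b_i)}{W(k_{\pi(i)})}\le\frac{W(n_i)}{W(k_{\pi(i)})}\le1.
\]
We claim that $\pi$ is increasing on $K=\{i\colon\gamma_i>\delta_{\pi(i)}\}$. Let $i\in K$ and $l=\pi(i)$. Then $W(n_i)>\delta_lW(k_l)\ge W(N_l)$, so $n_i>N_l$. If $i'>i$ and $r=\pi(i')<l$, it follows that $b_{i'}>N_l$ and $\gamma_{i'}\le k_rw_{N_l}\le\delta_r$. Hence $i'\notin K$, which proves the claim. Therefore
\[
\sum_{i=1}^\infty|a_i|\gamma_i\le\Vert a\Vert_\pi+\Vert a\Vert_\infty\sum_{l=1}^\infty\delta_l\le(1+\delta)\Vert a\Vert_\pi.
\]
So $\Vert S\Vert\,\Vert Q\Vert\le(1+\delta)/(1-\delta)$, and $\delta$ is arbitrary.
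\end{proof}

The proof of Theorem~\ref{TwoSteps}(b) needs three lemmas. The first is the classical duality between chains and antichains (cf.\ \cite{BFP}).

\begin{lemma}\label{Duality}
If $P\subseteq\RR^2$ is finite and $f,h\in\FF^P$, then
\[
\sum_{z\in P}|f(z)h(z)|\le\Vert f\Vert_\ch\Vert h\Vert_\an.
\]
\end{lemma}

\begin{proof}
Let $H(z)$ be the largest sum of $|f|$ over a chain whose maximum is $z$. If $z<z'$, then $H(z)\le H(z')-|f(z')|$. Hence, for each $t$, the set $A_t=\{z\colon H(z)-|f(z)|\le t<H(z)\}$ is an antichain. Integrate the inequality $\sum_{z\in A_t}|h(z)|\le\Vert h\Vert_\an$ over $0\le t\le\Vert f\Vert_\ch$.
\end{proof}

A shear of the plane remains a bijection of $\ZZ^2$ after rounding. This device is familiar from integer wavelet transforms \cite{CDSY}. We need a monotonicity property of products of rounded shears.

\begin{lemma}\label{Shears}
Let $m\in\NN$ and $c_2,\dots,c_{2m-1}\ge0$. Let $u_1,u_2$ be the coordinate functions on $\ZZ^2$, and define
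\[
u_{l+1}=u_{l-1}+\lfloor c_lu_l\rfloor,\quad2\le l<2m.
\]
Suppose that $\nu\neq\nu'$ and $u_j(\nu)=u_j(\nu')$ for some $1\le j\le2m$. After interchanging $\nu$ and $\nu'$ if necessary, the numbers $d_l=u_l(\nu')-u_l(\nu)$ have the following property: each of the pairs
\[
(d_{2m-1},d_{2m})\quad\text{and}\quad((-1)^jd_1,(-1)^{j+1}d_2)
\]
has non-negative entries, not both zero.
\end{lemma}

\begin{proof}
Two consecutive functions $u_l,u_{l+1}$ determine all the others, so no two consecutive numbers $d_l$ vanish. Fix an index $j'$ adjacent to $j$ and arrange that $d_{j'}>0$. Put $e_l=(-1)^{l+j+1}d_l$. Both $d$ and $e$ are non-negative at the consecutive indices $j,j'$.

By the recursion, $d_{l+1}-d_{l-1}$ is non-negative if $d_l\ge0$ and non-positive if $d_l\le0$. In particular,
\[
d_l\ge0\implies d_{l+1}\ge d_{l-1},\qquad
e_l\ge0\implies e_{l-1}\ge e_{l+1}.
\]
Starting from $j,j'$, forward induction gives $d_{2m-1},d_{2m}\ge0$, and backward induction gives $e_1,e_2\ge0$.
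\end{proof}

The next lemma is the heart of the argument. Rectangles have sides parallel to the axes. The \textit{width} and the \textit{height} of a finite planar set are the diameters of its projections on the first and the second axis (zero for the empty set).

\begin{lemma}\label{Points}
Let $0=s_0<s_1<\dots<s_m$, and let $M$ be an Orlicz function with $M(s)=t_ks-r_k$ on $[s_{k-1},s_k]$ for $1\le k\le m$. There are a locally finite set $\Lambda\subseteq\RR^2$ and a constant $B$ such that:
\begin{itemize}
\item[(a)] Every rectangle with sides $\alpha,\beta>0$ contains at least $\alpha\beta-B(\alpha+\beta)$ points of $\Lambda$.
\item[(b)] Every finite chain $K\subseteq\Lambda$ of width $\alpha$ and height $\beta$ satisfies
\[
s|K|\le M(s)\alpha+\beta+B,\quad0\le s\le s_m.
\]
\item[(c)] Every finite antichain $A\subseteq\Lambda$ of width $\alpha$ and height $\beta$ satisfies
\[
t_k|A|\le r_k\alpha+\beta+B,\quad1\le k\le m.
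\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $0<t_1\le\dots\le t_m$, $r_1=0$ and $r_k\ge0$. Define linear forms on $\RR^2$ by
\[
\lambda_{2k-1}(z)=\frac{r_kz_1-z_2}{t_k},\qquad
\lambda_{2k}(z)=\frac{M(s_k)z_1+z_2}{s_k},\quad1\le k\le m.
\]
Since $M(s_k)=t_ks_k-r_k=t_{k+1}s_k-r_{k+1}$, comparison of coefficients gives $\lambda_{l+1}=\lambda_{l-1}+c_l\lambda_l$ for $2\le l<2m$, where
\[
c_{2k}=s_k\Big(\frac1{t_k}-\frac1{t_{k+1}}\Big)\ge0,\qquad
c_{2k+1}=t_{k+1}\Big(\frac1{s_k}-\frac1{s_{k+1}}\Big)\ge0.
\]
Moreover, the map $(\lambda_1,\lambda_2)$ has determinant one, and
\begin{equation}\label{eq:coordinates}
z_1=\frac{\lambda_{2m-1}(z)}{s_m}+\frac{\lambda_{2m}(z)}{t_m},\qquad z_2=-t_1\lambda_1(z).
\end{equation}

Let $\zeta$ be the inverse of $(\lambda_1,\lambda_2)$, and let $u_l$ be the functions of Lemma~\ref{Shears} for the above numbers $c_l$. By induction, each $u_l-\lambda_l\circ\zeta$ is bounded on $\ZZ^2$. Define $\theta\colon\ZZ^2\to\RR^2$ by
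\[
\theta=\Big(\frac{u_{2m-1}}{s_m}+\frac{u_{2m}}{t_m},\ -t_1u_1+\frac{t_1}{4}\arctan u_2\Big),
\]
and put $\Lambda=\theta(\ZZ^2)$. The second coordinate of $\theta$ determines $u_1$ and $u_2$, so $\theta$ is one-to-one. By \eqref{eq:coordinates}, $\theta-\zeta$ is bounded on $\ZZ^2$. Since $\zeta(\ZZ^2)$ is a lattice of covolume one, $\Lambda$ is locally finite and (a) holds for large $B$. Also, there is $B_0$ such that $|u_l-\lambda_l\circ\theta|\le B_0$ for all $l$.

Suppose that $\nu\neq\nu'$ and $u_j(\nu)=u_j(\nu')$. By Lemma~\ref{Shears}, after a possible interchange, $\theta(\nu')-\theta(\nu)$ has a positive first coordinate and a non-zero second coordinate of sign $(-1)^{j+1}$. So the two points are comparable if $j$ is odd and incomparable if $j$ is even. Consequently $u_{2k}\circ\theta^{-1}$ is one-to-one on chains, and $u_{2k-1}\circ\theta^{-1}$ is one-to-one on antichains. These functions take integer values and are within $B_0$ of $\lambda_{2k}$ and $\lambda_{2k-1}$, respectively. Therefore, for $K$ and $A$ as in (b) and (c),
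\[
|K|\le\frac{M(s_k)\alpha+\beta}{s_k}+2B_0+1,\qquad
|A|\le\frac{r_k\alpha+\beta}{t_k}+2B_0+1.
\]
For large $B$ this gives (c), and also (b) at the points $s_1,\dots,s_m$. Inequality (b) is trivial at $s_0$, and both of its sides are affine on each $[s_{k-1},s_k]$.
\end{proof}

\begin{proposition}\label{MO}
For every finite-dimensional Musielak--Orlicz space $E$ and every $\varepsilon>0$ there is a finite set $P\subseteq\RR^2$ with $E\prec_{1+\varepsilon}X_P$.
\end{proposition}

\begin{proof}
Let $E$ be defined by $M_1,\dots,M_n$, and choose $\sigma$ with $M_i(\sigma)\ge1$ for all $i$. Replace each $M_i$ by its polygonal interpolant at the nodes $s_k=k\sigma/m$, $0\le k\le m$, prolonging the last piece beyond $\sigma$. Both unit balls lie in $\{a\colon\Vert a\Vert_\infty\le\sigma\}$, and the interpolants converge uniformly on $[0,\sigma]$. So the norm changes by a factor that tends to $1$ as $m\to\infty$. We may therefore assume that each $M_i$ is as in Lemma~\ref{Points}, with $s_m=\sigma$, and that $M_i(s)=\max_k(t_{i,k}s-r_{i,k})$ for $s\ge0$. It follows that
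\begin{equation}\label{eq:norm}
\Vert a\Vert_E=\max_{k_1,\dots,k_n}\frac{\sum_{i=1}^nt_{i,k_i}|a_i|}{1+\sum_{i=1}^nr_{i,k_i}}.
\end{equation}
Let $\Lambda_1,\dots,\Lambda_n$ be the sets provided by Lemma~\ref{Points}, with a common constant $B$.

Fix $T\in\NN$ and let $N$ be large. We arrange rectangles in a descending staircase:
\[
R_{i,j}=[(nj+i)N,(nj+i+1)N)\times[-jN,(T-j)N),
\]
for $1\le i\le n$ and $1\le j\le T^2$. Put
\[
P_i=\Lambda_i\cap\bigcup_{j=1}^{T^2}R_{i,j},\qquad P=\bigcup_{i=1}^nP_i,\qquad
x_i=\one_{P_i},\qquad y_i=\frac{\one_{P_i}}{|P_i|}.
\]
The rectangles lie in pairwise disjoint vertical strips. Hence, if $F\subseteq P$ is a chain or an antichain and $\beta_{i,j}$ is the height of $F\cap R_{i,j}$, then $\sum_{i,j}\beta_{i,j}$ is at most the height of $F$.

Let $\Vert a\Vert_E\le1$, and let $K\subseteq P$ be a non-empty chain. Suppose that its first and last points lie in rectangles with second indices $j_0$ and $j_0+d$. Then its height is at most $(T-d)N$, and in particular $d\le T$. By Lemma~\ref{Points}(b),
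\begin{align*}
\sum_{z\in K}|(Sa)(z)|
&\le\sum_{j=j_0}^{j_0+d}\sum_{i=1}^n\big(M_i(|a_i|)N+\beta_{i,j}+B\big)\\
&\le(d+1)(N+nB)+(T-d)N\le(T+1)(N+nB).
\end{align*}
Thus $\Vert S\Vert\le(T+1)(N+nB)$.

To estimate $Q$, fix $k_1,\dots,k_n$ and put $h=\sum_it_{i,k_i}\one_{P_i}$ and $r=\sum_ir_{i,k_i}$. An antichain in $P$ has height at most $(T+T^2)N$. By Lemma~\ref{Points}(c),
\[
\Vert h\Vert_\an\le T^2(rN+nB)+(T+T^2)N\le(1+r)(T+T^2)(N+nB).
\]
By Lemma~\ref{Duality},
\[
\sum_{i=1}^nt_{i,k_i}|\langle f,y_i\rangle|\le\frac{\Vert f\Vert_\ch\Vert h\Vert_\an}{\min_i|P_i|},\quad f\in X_P.
\]
In view of \eqref{eq:norm}, $\Vert Q\Vert\le(T+T^2)(N+nB)/\min_i|P_i|$.

Finally, Lemma~\ref{Points}(a) gives $|P_i|\ge T^2(TN^2-B(T+1)N)$. Hence
\[
\limsup_{N\to\infty}\Vert S\Vert\,\Vert Q\Vert\le\frac{(T+1)(T+T^2)}{T^3}=\Big(1+\frac1T\Big)^2,
\]
and $T$ is arbitrary.
\end{proof}

Every finite $P\subseteq\RR^2$ is order isomorphic to the graph of a permutation. To see this, rank its points once by increasing first coordinate and once by increasing second coordinate, breaking ties each time by decreasing values of the other coordinate. Then $z<z'$ exactly when $z$ precedes $z'$ in both rankings.

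\begin{proof}[Proof of Theorem~\ref{TwoSteps}(b)]
If $P$ is an antichain with $n$ points, then $X_P=\ell_\infty^n$. By Proposition~\ref{MO}, it remains to show that the conclusion, for all $\varepsilon>0$, passes to sums.

Suppose that $E\prec_CX_P$ and $F_i\prec_CX_{P_i}$ for $1\le i\le\dim E$. Discarding points, we may assume that the sets $J_i$ cover $P$. We may also assume that no two points of $P$ share a coordinate. Let $P'$ be obtained by replacing each $z\in P$ with a very small positively homothetic copy of $P_{i(z)}$ placed at $z$. A subset of $P'$ is a chain exactly when it meets each copy in a chain and the copies it meets correspond to a chain of $P$. By Lemma~\ref{Permanence}(c) and (d),
\[
(\oplus_iF_i)_E\prec_C(\oplus_iX_{P_i})_E\prec_C(\oplus_{z\in P}X_{P_{i(z)}})_{X_P}=X_{P'}.
\]
Since $C>1$ can be taken arbitrarily close to $1$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
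(a) By \eqref{eq:convexify}, $E_n=F_n^{(p)}$ with $F_n\in\MM_1$. Let $C=\sqrt{1+\varepsilon}$. Theorem~\ref{TwoSteps}(b) gives graphs $P_n$ of finite permutations with $F_n\prec_CX_{P_n}$. Let $\pi$ act on consecutive intervals of $\NN$ as these permutations do. Then
\[
(\oplus_nF_n)_1\prec_C(\oplus_nX_{P_n})_1=X_\pi\prec_Cg(\ww,1)
\]
by Lemma~\ref{Permanence}(c) and Theorem~\ref{TwoSteps}(a). Parts (a) and (b) of Lemma~\ref{Permanence} now yield $Z\prec_{1+\varepsilon}g(\ww,p)$.

(b) The condition is necessary because $g(\ww,p)$ is $p$-convex with constant one. Conversely, let $E$ be a $d$-dimensional lattice which is $p$-convex with constant one. Then $\Vert a\Vert_F=\Vert\,|a|^{1/p}\Vert_E^p$ is a lattice norm. Given $\delta>0$, choose non-negative $b_1,\dots,b_N$ in the unit ball of $F^*$ such that $\Vert a\Vert_F\le(1+\delta)\max_k\langle|a|,b_k\rangle$ for all $a$. The map
\[
a\mapsto(a\,b_k^{1/p})_{k=1}^N\in\ell_\infty^N(\ell_p^d)
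\]
is a lattice homomorphism, and the norm of the image of $a$ lies between $(1+\delta)^{-1}\Vert a\Vert_E$ and $\Vert a\Vert_E$. Since $\ell_\infty^N(\ell_p^d)\in\MM_p$, we can do this for each $E_n$ and then apply (a).
\end{proof}

\section{Complemented subspaces and closed ideals of operators}\label{Applications}

\noindent To prove the necessity in Theorem~\ref{Orlicz} we must pass from complemented subspaces to disjoint vectors. Dichotomies between $\ell_2$ and disjoint sequences have a long history; see, e.g., \cite{JMST,AB}. We give a direct proof of the finite version that we need, with a parameter that will be useful later.

Let $\varphi\colon\NN\to(0,\infty)$ be non-decreasing, put $\varphi^*(n)=n/\varphi(n)$, and let $1<s\le\infty$. A \textit{$(\varphi,s)$-system} of length $n$ in a sequence lattice $X$ is a family $(x_i,y_i)_{i=1}^n$ of non-negative vectors $x_i\in X$, $y_i\in X^*$ such that, for every non-empty $A\subseteq\{1,\dots,n\}$,
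\[
\Big\Vert\Big(\sum_{i\in A}x_i^s\Big)^{1/s}\Big\Vert_X\le\varphi(|A|),\qquad
\Big\Vert\Big(\sum_{i\in A}y_i^{s'}\Big)^{1/s'}\Big\Vert_{X^*}\le\varphi^*(|A|),
\]
with a maximum in the first expression if $s=\infty$. Its \textit{mass} is $n^{-1}\sum_i\langle x_i,y_i\rangle$. It is a \textit{disjoint $\varphi$-system} if the vectors $x_i+y_i$ have pairwise disjoint supports; in this case $s$ plays no role.

We say that $X$ \textit{carries} systems of a given type if, for some $c>0$, it has arbitrarily long ones of mass at least $c$. It then has such systems of every length, since deleting a pair with the smallest $\langle x_i,y_i\rangle$ does not decrease the mass.

\begin{lemma}\label{Khintchine}
Let $M$ be an Orlicz function and $\varphi(n)=1/M^{-1}(1/n)$. If the identity maps of the spaces $\ell_M^n$ factor uniformly through a sequence lattice $X$, then $X$ carries $(\varphi,2)$-systems.
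\end{lemma}

\begin{proof}
The norms of $\one_A$ in $\ell_M^n$ and in its dual are $\varphi(|A|)$ and $\varphi^*(|A|)$ (see \cite[Proposition 3.a.6]{LT}). Let $U\colon\ell_M^n\to X$ and $V\colon X\to\ell_M^n$ be such that $VU$ is the identity. Khintchine's inequality, applied at each coordinate, gives an absolute constant $\kappa$ with
\[
\Big\Vert\Big(\sum_{i\in A}|U\ee_i|^2\Big)^{1/2}\Big\Vert
\le\kappa\operatorname*{Ave}_{\pm}\Big\Vert U\Big(\sum_{i\in A}\pm\ee_i\Big)\Big\Vert
\le\kappa\Vert U\Vert\varphi(|A|).
\]
The same argument applies to $V^*$. Since $\langle U\ee_i,V^*\ee_i\rangle=1$, the vectors $x_i=|U\ee_i|/(\kappa\Vert U\Vert)$ and $y_i=|V^*\ee_i|/(\kappa\Vert V\Vert)$ form a system of mass at least $(\kappa^2\Vert U\Vert\,\Vert V\Vert)^{-1}$.
\end{proof}

\begin{lemma}\label{Disjoint}
Suppose that $X$ carries $(\varphi,s)$-systems and that $\varphi(n)\not\approx n^{1/s}$. Then $X$ carries disjoint $\varphi$-systems.
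\end{lemma}

\begin{proof}
Either $\inf_n\varphi(n)n^{-1/s}=0$, which forces $s<\infty$, or $\inf_n\varphi^*(n)n^{-1/s'}=0$. We treat the first case. The second follows by interchanging the roles of $(x_i,\varphi,s)$ and $(y_i,\varphi^*,s')$.

Fix $k\in\NN$. Take a system of length $n\ge2k$ and mass at least $c$, and put $m=\lfloor n/(2k)\rfloor\ge n/(4k)$. At each coordinate $\omega$, order the indices $1,\dots,n$ by decreasing values of $x_i(\omega)$, with ties broken arbitrarily. Let $L(\omega)$ be the set of the first $m$ indices. If $i\notin L(\omega)$, then $x_i(\omega)\le m^{-1/s}(\sum_jx_j(\omega)^s)^{1/s}$. Hence
\[
\sum_\omega\sum_{i\notin L(\omega)}x_i(\omega)y_i(\omega)
\le m^{-1/s}\varphi(n)\sum_{i=1}^n\Vert y_i\Vert
\le(4k)^{1/s}\frac{\varphi(n)}{n^{1/s}}\,\varphi^*(1)\,n.
\]
We choose $n$ so that the right-hand side is at most $cn/2$. Then
\begin{equation}\label{eq:top}
\sum_\omega\sum_{i\in L(\omega)}x_i(\omega)y_i(\omega)\ge\frac{cn}{2}.
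\end{equation}

Let $A$ be a uniformly random subset of $\{1,\dots,n\}$ with $k$ elements. For $i\in A$, let $\Omega_i$ be the set of coordinates at which $i$ is the first element of $A$. These sets are pairwise disjoint. If $i\in L(\omega)$, the probability that $i\in A$ and $\omega\in\Omega_i$ is at least
\[
\frac kn\Big(1-(m-1)\frac{k-1}{n-1}\Big)\ge\frac{k}{2n}.
\]
By \eqref{eq:top}, the disjoint system $(x_i\one_{\Omega_i},y_i\one_{\Omega_i})_{i\in A}$, of length $k$, has expected mass at least $c/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Orlicz}]
It is clear that (i) implies (ii). Assume (ii), and put $\rho=M^{-1}$ and $\varphi(n)=1/\rho(1/n)$. If $\varphi(n)\approx n^{1/2}$, then $\rho(u)\approx u^{1/2}$ on $(0,1]$, whence $M(t)\approx t^2$ on $(0,1]$.

Otherwise, by Lemmas~\ref{Khintchine} and \ref{Disjoint}, $g(\ww,p)$ has disjoint $\varphi$-systems of every length with mass at least some $c>0$. Take one of length $mn$ and split it into $m$ groups of $n$ pairs. By $p$-convexity,
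\[
cmn\le\Big\langle\sum_ix_i,\sum_iy_i\Big\rangle\le m^{1/p}\varphi(n)\frac{mn}{\varphi(mn)}.
\]
That is, $c\rho(1/n)\le m^{1/p}\rho(1/(mn))$. Given $0<v\le u\le1$, take $n=\lfloor1/u\rfloor$ and $m=\lceil1/(nv)\rceil$. Then $u\le1/n$, $1/(mn)\le v$ and $m\le4u/v$, so
\[
c\rho(u)\le(4u/v)^{1/p}\rho(v).
\]
With $u=M(t)$ and $v=M(s)$ this reads $t^pM(s)\le4c^{-p}s^pM(t)$ for $0<s\le t\le\rho(1)$. Since $M(t)/t^p$ is continuous and positive on $(0,\infty)$, \eqref{eq:pconvex} follows. This proves (iii).

Now suppose that the supremum in \eqref{eq:pconvex} equals $C<\infty$. Define
\[
\psi(u)=\sup\{M(s)/s^p\colon0<s\le1,\ s^p\le u\},\qquad G(u)=\int_0^u\psi(v)\,dv.
\]
The function $\psi$ is positive, bounded and non-decreasing, so $G$ is an Orlicz function. For $0<t\le1$,
\[
C^{-1}G(t^p)\le M(t)\le G(2t^p).
\]
Thus $M$ is equivalent at zero to $\tilde M(t)=G(t^p)$, and the norms of $\ell_M^n$ and $\ell_{\tilde M}^n$ are equivalent uniformly in $n$ (see \cite[Proposition 4.a.5]{LT}). As $\ell_{\tilde M}^n\in\MM_p$, Theorem~\ref{Main}(a) gives (i).

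Suppose finally that $M(t)\approx t^2$ on $(0,1]$. If $p=1$, then \eqref{eq:pconvex} holds. If $p>1$, then $(\oplus_n\ell_2^n)_p$ is isomorphic to $\ell_p$ by a theorem of Pe\l czy\'nski \cite{Pel}, and $\ell_p$ is complemented in $g(\ww,p)$ by Theorem~\ref{Main}(a). So (i) holds in both cases.

The last assertion follows by taking $M(t)=t^q$ if $q<\infty$, and from Theorem~\ref{Main}(a) if $q=\infty$.
\end{proof}

We next check that the complemented subspaces we have found are different from each other in a strong sense. With $p$ fixed, write $Z_q=(\oplus_{n=1}^\infty\ell_q^n)_p$.

\begin{proposition}\label{Incomparable}
Let $r\in(p,\infty)\setminus\{2\}$ and $q_1,\dots,q_m\in(p,\infty]$. If $Z_r$ is isomorphic to a complemented subspace of $Z_{q_1}\oplus\dots\oplus Z_{q_m}$, then $r\in\{q_1,\dots,q_m\}$.
\end{proposition}

\begin{proof}
Let $\varphi(n)=n^{1/r}$. By Lemmas~\ref{Khintchine} and \ref{Disjoint}, the direct sum carries disjoint $\varphi$-systems. Restricting them to the summands, we see that so does $Z_q$ for some $q\in\{q_1,\dots,q_m\}$.

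Given a disjoint $\varphi$-system $(x_i,y_i)_i$ in $Z_q$, let $\alpha_i(k)$ be the $\ell_q$-norm of the $k$th block of $x_i$, and let $\beta_i(k)$ be the $\ell_{q'}$-norm of the $k$th block of $y_i$. By disjointness, $(\alpha_i,\beta_i)_i$ is a $(\varphi,q)$-system in $\ell_p$. By H\"older's inequality its mass is not smaller than that of $(x_i,y_i)_i$.

If $q\neq r$, Lemma~\ref{Disjoint} now shows that $\ell_p$ carries disjoint $\varphi$-systems. But a disjoint $\varphi$-system $(\xi_i,\eta_i)_{i=1}^n$ in $\ell_p$ has mass at most
\[
\frac1n\Big\Vert\sum_{i=1}^n\xi_i\Big\Vert_p\Big\Vert\sum_{i=1}^n\eta_i\Big\Vert_{p'}\le n^{1/r+1/p'-1}=n^{1/r-1/p},
\]
which tends to zero. Hence $q=r$.
\end{proof}

Wallis \cite{Wallis} found a continuum of closed ideals of operators on $g(\ww,p)$ when $1<p<2$ and $\ww\in\ell_{2/(2-p)}$. We obtain the largest possible number for all parameters, by the standard method of ideals generated by projections (cf.\ \cite{BKL}).

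\begin{theorem}\label{Ideals}
Let $1\le p<\infty$ and $\ww\in\WW$. Then $g(\ww,p)$ has a continuum of pairwise non-isomorphic complemented sublattices, and the algebra of bounded operators on $g(\ww,p)$ has exactly $2^{\mathfrak c}$ closed two-sided ideals.
\end{theorem}

\begin{proof}
Let $\Gamma=(p,\infty)\setminus\{2\}$. For $q\in\Gamma$, Theorem~\ref{Main}(a) provides a projection $\Pi_q$ of $g(\ww,p)$ onto a sublattice isomorphic to $Z_q$. By Proposition~\ref{Incomparable}, these sublattices are pairwise non-isomorphic.

For a non-empty set $D\subseteq\Gamma$, let $\mathcal I_D$ be the closed two-sided ideal generated by $\{\Pi_q\colon q\in D\}$. Suppose that $r\in\Gamma$ and $\Pi_r\in\mathcal I_D$. There is an operator
\[
R=\sum_{j=1}^mU_j\Pi_{q_j}V_j,\quad q_1,\dots,q_m\in D,
\]
with $\Vert\Pi_r\Vert\,\Vert\Pi_r-R\Vert<1$. Then $\Pi_rR$ restricts to an invertible operator on the range of $\Pi_r$. Hence the identity of $Z_r$ factors through $Z_{q_1}\oplus\dots\oplus Z_{q_m}$, and Proposition~\ref{Incomparable} gives $r\in D$.

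Thus $D\mapsto\mathcal I_D$ is one-to-one, and there are at least $2^{\mathfrak c}$ closed ideals. There cannot be more, because a separable Banach space admits only $\mathfrak c$ bounded operators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AADK1} F. Albiac, J.~L. Ansorena, S.~J. Dilworth and D. Kutzarova, \textit{Non-superreflexivity of Garling sequence spaces and applications to the existence of special types of conditional bases}, arXiv:1809.03013.

\bibitem{AADK2} F. Albiac, J.~L. Ansorena, S.~J. Dilworth and D. Kutzarova, \textit{A dichotomy for subsymmetric basic sequences with applications to Garling spaces}, arXiv:1910.02414.

\bibitem{AAW} F. Albiac, J.~L. Ansorena and B. Wallis, \textit{Garling sequence spaces}, J. London Math. Soc. \textbf{98} (2018), 204--222.

\bibitem{AB} J.~L. Ansorena and G. Bello, \textit{Unconditional basic sequences in function spaces with applications to Orlicz spaces}, Positivity \textbf{29} (2025), Paper No.~1.

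\bibitem{BKL} K. Beanland, T. Kania and N.~J. Laustsen, \textit{Closed ideals of operators on the Tsirelson and Schreier spaces}, arXiv:1907.10645.

\bibitem{BFP} P. Borodulin-Nadzieja, B. Farkas and A. Pelczar-Barwacz, \textit{Geometric duality, perfect graphs, and the Sierpi\'nski space}, arXiv:2605.14072.

\bibitem{CDSY} A.~R. Calderbank, I. Daubechies, W. Sweldens and B.-L. Yeo, \textit{Wavelet transforms that map integers to integers}, Appl. Comput. Harmon. Anal. \textbf{5} (1998), 332--369.

\bibitem{DZ} J.-D. Deuschel and O. Zeitouni, \textit{Limiting curves for i.i.d.\ records}, Ann. Probab. \textbf{23} (1995), 852--878.

\bibitem{Garling} D.~J.~H. Garling, \textit{Symmetric bases of locally convex spaces}, Studia Math. \textbf{30} (1968), 163--181.

\bibitem{JMST} W.~B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \textit{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no.~217.

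\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach spaces I. Sequence spaces}, Springer, 1977.

\bibitem{Pel} A. Pe\l czy\'nski, \textit{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Wallis} B. Wallis, \textit{Closed ideals of operators acting on some families of sequence spaces}, arXiv:1806.00382.

\end{thebibliography}

\end{document}
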